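\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\1{\mathbf{1}}
\def\F{\mathcal{F}}
\def\RR{\mathbb{R}}
\def\dd{\,{\rm d}}
\def\II{{\rm I}}
\def\sgn{{\rm sgn}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\title{On Identification of the Threshold\\ of a Fractional Diffusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ergodic process whose trend jumps at an unknown level is observed on
$[0,T]$. The noise is a fractional Brownian motion with Hurst index $H$. For
$H=1/2$ the level is known to be estimable at the rate $T$. We solve the problem
for all other $H\in(0,1)$. The optimal rate is $T^{1-H}$ for $H\le H_*$ and
$T^{H/(1-H)}$ for $H\ge H_*$, where $H_*=(3-\sqrt5)/2$. Below $H_*$ the model is
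locally asymptotically normal in spite of the jump. Above $H_*$ the limit
likelihood ratio is the exponential of a fractional Brownian motion of index
$(1-H)/(2H)$ with a drift. At $H_*$ the two limits appear together. In each case
we find the limit laws and moments of the maximum likelihood and Bayesian
estimators and the exact local minimax risk. Asymptotically distribution free
tests follow as a corollary.
\end{abstract}

\section{Introduction}

The basic continuous time model with a threshold is
\begin{equation}\label{tou}
{\rm d}X_t=-\rho_1X_t\1_{\{X_t<\vartheta\}}\dd t-\rho_2X_t\1_{\{X_t\ge\vartheta\}}\dd t
+\sigma\dd W_t,\qquad 0\le t\le T,
\end{equation}
where $W$ is a Wiener process. It corresponds to the threshold autoregression of
time series analysis \cite{Tong,Chan}. For this model and for much more general
ones, Kutoyants \cite{K12} proved that the maximum likelihood estimator (MLE) and
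the Bayesian estimator (BE) of $\vartheta$ converge at the rate $T$. His argument
rests on one observation. Moving the threshold by $h$ changes the trend only while
the process is in a layer of width $h$. The log-likelihood ratio is therefore
governed by the time spent in that layer, which is of order $Th$. For $h=u/T$ it
converges to a Wiener process in $u$ with a drift, and the theory of Ibragimov and
Khasminskii \cite{IH} applies. Later work treats quasi-likelihood methods,
discrete sampling and jumps of the volatility (see \cite{SC,MP,BHR} and the
references there). It all concerns Markov processes.

Suppose now that $W$ is replaced by a fractional Brownian motion (fBm) $B$ with
Hurst index $H\in(0,1)$, the standard model of a rough or long-memory noise.
Inference on the trend of such equations is surveyed in \cite{ABP}. The MLE of a
linear parameter was studied in \cite{KLB,TV}. Local asymptotic normality (LAN)
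for smooth contracting trends was proved by Liu, Nualart and Tindel \cite{LNT} for
$H>1/2$ and by Chiba \cite{Chiba} for $1/4<H<1/2$. Chiba found the rate $T^{1-H}$
for a parameter that changes the mean of the trend. In these works the trend is a
smooth function of the parameter. A change point in time, under small fractional
noise, is considered in \cite{MPR}. For a threshold in space we know of no result
for any $H\ne1/2$, not even the rate of convergence.

Our aim is to give the full asymptotic solution of this problem. We keep the thin
layer idea of \cite{K12}. The information is now a nonlocal quadratic form of the
indicator of the layer, and the invariant density has no closed form. We show
that the form has two leading terms. One comes from the short visits to the layer
and the other from their accumulated effect over the whole interval. Which term
dominates depends on the position of $H$ with respect to
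$$
H_*=\frac{3-\sqrt5}{2}=0.3819\ldots
$$

The equation itself needs some care. For bounded measurable trends and $H<1/2$ it
was solved in \cite{NO}. For $H>1/2$ discontinuous trends were considered in
\cite{MN}, and pathwise uniqueness for the sign function was obtained only
recently by S\"onmez and Mishura \cite{SM}. Ergodicity is known for regular trends
\cite{Hai} and, when $H<1/2$, for a class of singular ones \cite{MM}. These
results do not cover all our models, so we prove what we need. In this auxiliary
part we use several known devices. We freeze the trend on a short interval as in
\cite{FP} (see \cite{BLM} for local times of a perturbed fBm), we bound the gap
between two solutions by an occupation time as in \cite{SM}, and we couple by a
Girsanov shift as in \cite{Hai}. Martingale decompositions of additive functionals
of fractional diffusions are used in \cite{ANPS}.

\section{Fractional Threshold Ornstein--Uhlenbeck Process}

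\subsection{Threshold estimation}

Let us begin with the fractional version of \eqref{tou},
\begin{equation}\label{ftou}
{\rm d}X_t=-\rho_1X_t\1_{\{X_t<\vartheta\}}\dd t-\rho_2X_t\1_{\{X_t\ge\vartheta\}}\dd t
+\sigma\dd B_t,\qquad X_0=x_0 .
\end{equation}
Here $\Ex(B_t-B_s)^2=|t-s|^{2H}$ and $H\neq1/2$. The constants $H$, $\sigma>0$ and
$\rho_1\ne\rho_2$, $\rho_i>0$, are known. The parameter
$\vartheta\in\Theta=(\alpha,\beta)$, $0<\alpha<\beta<\infty$, is estimated from
$X^T=(X_t,\,0\le t\le T)$.

The process has a continuous invariant density $f(\vartheta,x)$ and a continuous
likelihood $L(\theta,X^T)$; see Section 4. The MLE $\hat\vartheta_T$ is a point of
maximum of $L(\cdot,X^T)$ on $[\alpha,\beta]$. The BE $\tilde\vartheta_T$ is the
posterior mean for a prior density that is continuous and positive on
$[\alpha,\beta]$. We need the following objects.
\begin{itemize}
\item The exponents and the normalizing function
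$$
q=\max\Big(1-H,\frac{H}{1-H}\Big),\qquad \kappa=\frac1{2q},\qquad \varphi_T=T^{-q}.
$$
Note that $0<\kappa<1$, and that $\kappa=\frac{1-H}{2H}$ for $H\ge H_*$.
\item A two-sided fBm $W^\kappa$ of index $\kappa$ and an independent variable
$\zeta\sim{\cal N}(0,1)$.
\item The process $Z_0(u)=\exp\{W^\kappa(u)-|u|^{2\kappa}/2\}$ and the variables
\begin{equation}\label{uu}
\hat u=\mathop{\rm argmax}_{u\in\RR}Z_0(u),\qquad
\tilde u=\frac{\int_\RR uZ_0(u)\dd u}{\int_\RR Z_0(u)\dd u}.
\end{equation}
\item The constants
$$
a_H=\frac{\cot(\pi H)\;\Ex|\zeta|^{2-1/H}}{\pi(1-H)(1-2H)}\quad(H>1/3),\qquad
\lambda_H=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)}{\Gamma(\frac32-H)} .
$$
\item The jump of the trend $g(\vartheta)=(\rho_2-\rho_1)\vartheta$ and the
functions
\begin{equation}\label{gI}
\gamma(\vartheta)^2=\frac{a_H\,g(\vartheta)^2f(\vartheta,\vartheta)}{\sigma^{1/H}},
\qquad
\II(\vartheta)=\frac{g(\vartheta)^2f(\vartheta,\vartheta)^2}{\lambda_H\,\sigma^2}.
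\end{equation}
We set $\gamma=0$ if $H<H_*$ and $\II=0$ if $H>H_*$.
\item The process
\begin{equation}\label{Z}
Z_\vartheta(u)=\exp\Big\{\gamma W^\kappa(u)-\frac{\gamma^2}2|u|^{2\kappa}
+\sqrt{\II}\,\zeta u-\frac{\II}{2}u^2\Big\},
\end{equation}
with $\gamma=\gamma(\vartheta)$, $\II=\II(\vartheta)$, and the variables
$\hat u_\vartheta,\tilde u_\vartheta$ given by \eqref{uu} with $Z_\vartheta$ in
place of $Z_0$.
\end{itemize}

\begin{proposition}\label{P1}
In the model \eqref{ftou} the following convergences hold uniformly on compacts of
$\Theta$, in distribution and with all moments.
\begin{enumerate}
\item If $H>H_*$, then
$$
T^{\frac H{1-H}}(\hat\vartheta_T-\vartheta)\Longrightarrow
\frac{\hat u}{\gamma(\vartheta)^{1/\kappa}},\qquad
T^{\frac H{1-H}}(\tilde\vartheta_T-\vartheta)\Longrightarrow
\frac{\tilde u}{\gamma(\vartheta)^{1/\kappa}} .
$$
\item If $H<H_*$, then $T^{1-H}(\hat\vartheta_T-\vartheta)$ and
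$T^{1-H}(\tilde\vartheta_T-\vartheta)$ both converge to
${\cal N}(0,\II(\vartheta)^{-1})$.
\item If $H=H_*$, then $q=(\sqrt5-1)/2$, and $T^q(\hat\vartheta_T-\vartheta)$,
$T^q(\tilde\vartheta_T-\vartheta)$ converge to $\hat u_\vartheta$,
$\tilde u_\vartheta$.
\end{enumerate}
\end{proposition}
This is a special case of Theorem \ref{T1}, proved in Section 5.

As $H\to1/2$ we have $q\to1$, $\kappa\to1/2$ and $a_H\to1$, so the formulas join
those of \cite{K12}. The rate is always faster than $\sqrt T$. It is slowest at
$H_*$ and exceeds $T$ for $H>1/2$. The variables \eqref{uu} are known from the
estimation of a cusp \cite{DK,KKNH}. There the index $\kappa$ is set by the shape
of the cusp. Here the trend has a plain jump and $\kappa$ is set by the noise.

\subsection{Two sources of information}

The following heuristic count explains the value $H_*$; it is not used in the
proofs. A visit to a layer of width $h$ lasts about $h^{1/H}$, and there are about
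$Th^{1-1/H}$ visits. During a visit the change of the trend moves the path by
$h^{1/H}$, while the noise moves it by $h$. The squared signal-to-noise ratios add
up to
$$
Th^{1-1/H}\big(h^{1/H}/h\big)^2=Th^{(1-H)/H}.
$$
All these displacements have the same sign. Their sum is of order $Th$, against
the noise $B_T$ of order $T^H$, which gives the information $T^{2-2H}h^2$. The two
quantities reach order one at $h=T^{-H/(1-H)}$ and at $h=T^{-(1-H)}$. These scales
coincide when $H=(1-H)^2$, that is, when $H=H_*$.

\section{Other Threshold Models}

\subsection{Piecewise constant trend}

Let $\rho_1,\rho_2>0$ and
$$
{\rm d}X_t=\rho_1\1_{\{X_t<\vartheta\}}\dd t-\rho_2\1_{\{X_t\ge\vartheta\}}\dd t+\sigma\dd B_t .
$$
Proposition \ref{P1} holds for any bounded interval $\Theta$, with
$g=\rho_1+\rho_2$. The trend is bounded, so the strict contraction assumed in
\cite{LNT,Chiba} is absent.

\subsection{Symmetric switching}

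For ${\rm d}X_t=-\rho\,\sgn(X_t-\vartheta)\dd t+\sigma\dd B_t$, self-similarity
gives $f(\vartheta,\vartheta)=f_H(\rho^H/\sigma)^{1/(1-H)}$, where $f_H$ depends
only on $H$. Hence, for $H\ge H_*$,
$$
\gamma^2=4a_Hf_H\,\rho^{\frac{2-H}{1-H}}\,\sigma^{-\frac1{H(1-H)}} .
$$
At $H=1/2$ this expression becomes the constant $4\rho^3/\sigma^4$ of \cite{K12}.

\section{General Threshold Model}

Consider the equation
\begin{equation}\label{sde}
{\rm d}X_t=S(\vartheta,X_t)\dd t+\sigma\dd B_t,\qquad X_0=x_0,\quad0\le t\le T,
\end{equation}
where $S(\vartheta,x)=S_1(x)\1_{\{x<\vartheta\}}+S_2(x)\1_{\{x\ge\vartheta\}}$ and
$\Theta=(\alpha,\beta)$ is bounded. Everything except $\vartheta$ is known.

\medskip
{\bf Condition ${\cal S}$.} {\it The functions $S_1,S_2$ are Lipschitz on $\RR$,
the jump $g=S_1-S_2$ has no zero in $[\alpha,\beta]$, and
$$
\liminf_{x\to-\infty}S_1(x)>0,\qquad\limsup_{x\to+\infty}S_2(x)<0 .
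$$}

The jump may have either sign, and the trend need not be monotone.

To write the likelihood we recall some standard facts \cite{DU,NO}. On $[0,T]$ the
fBm $B$ is a Volterra transform of a Wiener process $V$ that generates the same
filtration. Adding $\int_0^\cdot\psi_s\dd s$ to $B$ amounts to adding
$\int_0^\cdot(Q\psi)_s\dd s$ to $V$, where
\begin{equation}\label{Q}
(Q\psi)_t=c_H^{-1/2}\,t^{H-\frac12}\,D_{0+}^{H-\frac12}\big(s^{\frac12-H}\psi_s\big)(t),
\qquad c_H=\Gamma(2H+1)\sin\pi H .
\end{equation}
Here $D_{0+}^a$ is the Riemann--Liouville derivative, which for $a<0$ is the
integral of order $-a$. The quantity $|\psi|_T^2=\int_0^T(Q\psi)_t^2\dd t$ is the
squared Cameron--Martin norm of $\int_0^\cdot\psi_s\dd s$.

\begin{proposition}\label{P2}
Let ${\cal S}$ hold and $\vartheta\in[\alpha,\beta]$. Then \eqref{sde} has a
pathwise unique strong solution. Its empirical distribution converges a.s.\ to a
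law with density $f(\vartheta,x)$. This function is jointly continuous, and
$f(\vartheta,\vartheta)>0$ on $\Theta$. The laws $\Pb_\vartheta$ of $X^T$ are
equivalent, and $\Pb_\vartheta$-a.s.
\begin{equation}\label{LR}
\ln\frac{{\rm d}\Pb_\theta}{{\rm d}\Pb_\vartheta}=\int_0^T(Q\psi)_t\dd V_t-\frac12|\psi|_T^2,
\qquad\psi_t=\frac{S(\theta,X_t)-S(\vartheta,X_t)}\sigma .
\end{equation}
The function $L(\theta,X^T)={\rm d}\Pb_\theta/{\rm d}\Pb_\alpha$ has a version
continuous in $\theta$.
\end{proposition}

Define $\gamma$, $\II$, $Z_\vartheta$, $\hat u_\vartheta$ and $\tilde u_\vartheta$
as in Section 2, with the present $g$ and $f$.

\begin{theorem}\label{T1}
Let $H\in(0,1)$, $H\ne1/2$, and let ${\cal S}$ hold. Then, uniformly on compacts
of $\Theta$,
$$
T^q(\hat\vartheta_T-\vartheta)\Longrightarrow\hat u_\vartheta,\qquad
T^q(\tilde\vartheta_T-\vartheta)\Longrightarrow\tilde u_\vartheta,
$$
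and all moments converge. For every $\vartheta_0\in\Theta$ and all estimators
$\bar\vartheta_T$,
\begin{equation}\label{lb}
\lim_{\delta\to0}\liminf_{T\to\infty}\sup_{|\vartheta-\vartheta_0|<\delta}
T^{2q}\,\Ex_\vartheta(\bar\vartheta_T-\vartheta)^2\ge\Ex\tilde u_{\vartheta_0}^2>0 .
\end{equation}
The BE attains this bound for every $H$, and the MLE attains it for $H<H_*$.
\end{theorem}

Proposition \ref{P1} follows by self-similarity of $W^\kappa$ when $H>H_*$. When
$H<H_*$ it follows from $\hat u_\vartheta=\tilde u_\vartheta=\zeta/\sqrt{\II}$.
Discrete observations and unknown $S_1,S_2$ are not considered in this paper.

\section{Proofs}

\subsection{Scheme of the proof and notation}

After dividing $X$ by $\sigma$ we may take $\sigma=1$. We write $\|\cdot\|_p$,
$p\ge2$, for the norm in $L^p(\Pb)$. The positive constants $c,C,C_p,C_N$ may
change from line to line. They do not depend on $\vartheta\in[\alpha,\beta]$, on
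time, or on the interval $A$ introduced below. We assume that $T$ is large.

Put $Z_T(u)=L(\vartheta+\varphi_Tu,X^T)/L(\vartheta,X^T)$ for
$\vartheta+\varphi_Tu\in[\alpha,\beta]$. As in \cite{K12}, we verify three
conditions.
\begin{description}
\item[A.] {\it If $\vartheta_T\to\vartheta\in\Theta$, then the finite dimensional
distributions of $Z_T$, taken at the true value $\vartheta_T$, converge to those
of $Z_\vartheta$.}
\item[B.] {\it For every $m\ge2$,
$\Ex_\vartheta|Z_T^{1/m}(u)-Z_T^{1/m}(v)|^m\le C_m|u-v|^{m\kappa/2}$.}
\item[C.] {\it For every $N$, $\Ex_\vartheta Z_T^{1/2}(u)\le C_N|u|^{-N}$.}
\end{description}
The exponent in {\bf B} exceeds one for large $m$. The process $Z_\vartheta$ tends
to zero at infinity and has a.s.\ a unique point of maximum
\cite[Lemma 2.6]{KP}. Under these conditions, Theorems 1.10.1 and 1.10.2 of
\cite{IH} state that the normalized errors of the MLE and the BE converge to
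$\hat u_\vartheta$ and $\tilde u_\vartheta$ with all moments. They apply along
every $\vartheta_T\to\vartheta$. So the convergence is uniform on compacts, and
the limit moments are continuous in $\vartheta$.

We extend $B$ to $\RR$ by the Mandelbrot--Van Ness formula, with a two-sided
Wiener process $W$. Let $\F_s$ be generated by the increments of $W$ before $s$.
Then $B_t-B_s=m_{s,t}+R_{s,t}$ for $t\ge s$, where $m_{s,\cdot}$ is
$\F_s$-measurable and
$$
R_{s,t}=\frac{\sqrt{c_H}}{\Gamma(H+\frac12)}\int_s^t(t-v)^{H-\frac12}\dd W_v
$$
is independent of $\F_s$. Differentiation of the kernel gives
\begin{equation}\label{m}
\|\partial_tm_{s,t}\|_p\le C_p(t-s)^{H-1}.
\end{equation}
The variable $R^*_{s,t}=\sup_{s\le v\le t}|R_{s,v}|$ has the law of
$(t-s)^HR^*_{0,1}$ and has all moments. We write $n_\delta$ for the density of
$R_{0,\delta}$ and $n$ for the standard normal density.

For the two-sided fBm, the squared Cameron--Martin norm of
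$\int_0^\cdot\psi_s\dd s$ is (see \cite{PT})
$$
|\psi|_\RR^2=\frac1{2\pi c_H}\int_\RR|\hat\psi(y)|^2|y|^{2H-1}\dd y .
$$
Put $k_H=|\cot\pi H|/(2\pi H)$. Plancherel's formula gives
\begin{equation}\label{gag}
|\psi|_\RR^2=\frac{k_H}2\iint_{\RR^2}\frac{(\psi_t-\psi_s)^2}{|t-s|^{2H}}\dd s\dd t
\qquad\text{for }H>\tfrac12 .
\end{equation}
For $H<1/2$ the norm is finite for every bounded $\psi$ with compact support. As
for any Gaussian process, $|\psi|_T$ is the minimum of $|\cdot|_\RR$ over the
extensions of $\psi$ from $[0,T]$, and
\begin{equation}\label{dual}
\Big(\int_0^T\psi_t\dd t\Big)^2\le\Ex B_T^2\;|\psi|_T^2=T^{2H}|\psi|_T^2 .
\end{equation}

\subsection{Conditional densities}

Write $b=S(\vartheta,\cdot)$. Fix a Lipschitz function $b_0$ equal to $S_1$ on
$(-\infty,\alpha]$ and to $S_2$ on $[\beta,\infty)$. Then $|b-b_0|\le K_0$, with
$K_0$ independent of $\vartheta$. Call a continuous adapted process $Y$
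{\it admissible} if
$$
\Big|Y_t-Y_s-\int_s^tb_0(Y_v)\dd v-(B_t-B_s)\Big|\le K_0(t-s),\qquad s\le t .
$$
Every adapted solution of \eqref{sde} is admissible. Define the $\F_s$-measurable
predictor $y_{s,t}$ by $y_{s,t}=Y_s+\int_s^tb_0(y_{s,v})\dd v+m_{s,t}$. By
Gronwall's lemma,
\begin{equation}\label{e}
Y_t=y_{s,t}+R_{s,t}+e_{s,t},\qquad|e_{s,t}|\le C(t-s)(1+R^*_{s,t}),\quad t-s\le1 .
\end{equation}

\begin{lemma}\label{L1}
Let $Y$ be admissible and $0<\Delta=t-s\le1$. Given $\F_s$, the variable $Y_t$ has
a continuous density $f_{s,t}\le C\Delta^{-H}$. For $\delta=2^{-j}\Delta$,
$j\ge0$, we have a.s.
\begin{equation}\label{appr}
\sup_x\big|f_{s,t}(x)-\Ex\big(n_\delta(x-y_{t-\delta,t})\,|\,\F_s\big)\big|
\le C\delta^{1-H}\Delta^{-H}.
\end{equation}
The density $f_t:=f_{t-1,t}$ satisfies $|f_t(x)-f_t(x')|\le C|x-x'|^{1-H}$.
\end{lemma}

\begin{proof}
Put $\delta_j=2^{-j}\Delta$, $s_j=t-\delta_j$ and $y_j=y_{s_j,t}$. Let $f^j$ be
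the density of $y_j+R_{s_j,t}$ given $\F_s$. The variable
$z_j=y_j+R_{s_j,t}-R_{s_{j+1},t}$ is $\F_{s_{j+1}}$-measurable. Hence, with
$\delta=\delta_{j+1}$,
$$
f^j(x)=\Ex\big(n_\delta(x-z_j)\,|\,\F_s\big),\qquad
f^{j+1}(x)=\Ex\big(n_\delta(x-y_{j+1})\,|\,\F_s\big).
$$
We have $y_{j+1}-z_j=e_{s_j,t}-e_{s_{j+1},t}$. By \eqref{e}, this is at most
$C_1\delta$ in modulus outside an event of conditional probability at most
$C\delta$. Since $\delta\le\delta^H$,
\begin{equation}\label{der}
|n_\delta'(w+z)|\le C\delta^{-H}(n_\delta*n_\delta)(w)\qquad\text{for }|z|\le C_1\delta .
\end{equation}
On the exceptional event we use $n_\delta\le C\delta^{-H}$. Thus
$$
|f^{j+1}-f^j|\le C\delta^{1-H}(f^j*n_\delta)+C\delta^{1-H}
\le C\delta^{1-H}(1+\sup f^j).
$$
Now $\sum_j\delta_j^{1-H}\le C$ and $f^0\le C\Delta^{-H}$. So all $f^j$ are bounded
by $C\Delta^{-H}$, and they converge uniformly at the speed \eqref{appr}. The
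limit is the conditional density of $Y_t$, because $e_{s_j,t}\to0$.

For $\Delta=1$, \eqref{der} gives $|(f^j)'|\le C\delta_j^{-H}$. If $|x-x'|\le1$,
choose $\delta_j$ of order $|x-x'|$ and use \eqref{appr}. Larger distances are
covered by the bound on $f_t$.
\end{proof}

For an interval $A$ of length $h$ put $N_A(t_1,t_2)=\int_{t_1}^{t_2}\1_A(Y_s)\dd s$.
Expand an integer power of this integral over ordered times and condition
successively. Lemma \ref{L1} gives
\begin{equation}\label{kac}
\|N_A(t,t+\delta)\|_p\le C_p\,h\,\delta^{1-H},\qquad\delta\le1 .
\end{equation}

We also use a martingale bound. Let $\xi_s$ be $\F_{s+1}$-measurable, let
$\ell\le T$ be a positive integer, and put $\hat\xi_s=\Ex(\xi_s|\F_{s-\ell})$. If
$\|\int_t^{t+1}|\xi_s|\dd s\|_p+\|\hat\xi_t\|_p\le K$ for all $t\ge t_1$, then
\begin{equation}\label{mart}
\Big\|\int_{t_1}^{t_2}(\xi_s-\hat\xi_s)\dd s\Big\|_p\le C_pK\sqrt{\ell T},
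\qquad t_1\le t_2\le t_1+T .
\end{equation}
Indeed, the integrals over consecutive unit intervals, sorted by their number
modulo $\ell+2$, form $\ell+2$ martingale difference sequences. Apply Burkholder's
inequality to each. In particular, for $Y=X$ and $1\le t_1\le t_2\le T$,
\begin{equation}\label{occ}
\Big\|N_A(t_1,t_2)-\int_{t_1}^{t_2}\!\!\int_Af_s(x)\dd x\dd s\Big\|_p\le C_p\,h\sqrt T .
\end{equation}

\subsection{The solution and its ergodic properties}

Choose $c_1>0$ and $x_1\ge\max(|\alpha|,|\beta|,|x_0|)$ so that
$\sgn(x)\,b(x)\le-c_1$ for $|x|\ge x_1$. Consider the last visit to $[-x_1,x_1]$
before time $t$. It shows that a solution started in this interval satisfies
\begin{equation}\label{M}
|X_t|\le x_1+M_t,\qquad M_t=\sup_{v\le t}\big(|B_t-B_v|-c_1(t-v)\big).
\end{equation}
The process $M$ is stationary and locally bounded, and it has all moments because
$H<1$. So for $H'<H$ the $H'$-H\"older constant $K_t$ of $X$ on $[t,t+2]$
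satisfies $\|K_t\|_p\le C_p$.

\begin{lemma}\label{L2}
{\rm(i)} For each $s$ and each $\F_s$-measurable initial value, the equation has a
solution on $[s,\infty)$ that is a nonanticipating functional of this value and of
$B_\cdot-B_s$. Almost surely there is no other continuous solution with this
initial value on any interval $[s,t]$.

{\rm(ii)} There is a stationary solution. Its marginal density $f(\vartheta,x)$ is
jointly continuous, and the empirical distribution of every adapted solution
converges a.s.\ to this law.

{\rm(iii)} If $\vartheta_T\to\vartheta\in\Theta$, then in
$\Pb_{\vartheta_T}$-probability
\begin{equation}\label{lln}
\frac1T\int_1^Tf_s(\vartheta_T)\dd s\longrightarrow f(\vartheta,\vartheta).
\end{equation}
\end{lemma}

\begin{proof}
{\it A closure property.} Let adapted processes $Y^j$ solve the equation with
trends $b_j$. Suppose that $|b_j-b_0|\le K_0$, and that $b_j=b$ outside
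neighborhoods shrinking to $\vartheta$. Suppose that $Y^j\to Y$ pointwise and
locally boundedly. Then $Y$ is admissible. By Lemma \ref{L1}, a.s.\
$Y_t\ne\vartheta$ for almost all $t$. By dominated convergence, $Y$ solves the
equation with trend $b$.

{\it Existence.} Put $b_j(x)=b_0(x)+\sup_z[(b-b_0)(z)-j|x-z|]$. These functions
are Lipschitz and decrease in $j$. For large $j$ they equal $b$ when
$|x-\vartheta|>2K_0/j$. The corresponding solutions are locally bounded, and they
decrease by the comparison theorem for ordinary differential equations. Their
limit $X$ is a solution by the closure property.

{\it Uniqueness.} The function $b+g(\vartheta)\1_{[\vartheta,\infty)}$ is
Lipschitz. Let $X'$ be a solution with $X'_t=X_t$ that differs from $X$ somewhere
on $[t,t+\delta]$. For small $\varepsilon$, stop at the first time when
$|X'-X|=\varepsilon$. This gives
$$
\varepsilon\le C\delta\varepsilon+|g(\vartheta)|\int_t^{t+\delta}\1_{\{|X_v-\vartheta|\le\varepsilon\}}\dd v .
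$$
If $C\delta\le1/2$, it follows that
$$
\liminf_{j\to\infty}\;j\int_t^{t+\delta}\1_{\{|X_v-\vartheta|\le1/j\}}\dd v\ge\frac1{2|g(\vartheta)|}.
$$
This event involves only $X$. By Fatou's lemma and \eqref{kac}, its probability is
at most $C_p\delta^{p(1-H)}$. Take $p(1-H)>1$, sum over the $O(1/\delta)$ cells of
a grid on a bounded interval, and let $\delta\to0$. This proves (i).

{\it A stationary solution.} Let $X^{(s)}$ start from $0$ at the rational time $s$,
and put $\bar X_t=\limsup_{s\to-\infty}X^{(s)}_t$. The maximum of two solutions is
a solution, because their difference is absolutely continuous. By \eqref{M} and
the closure property, applied twice, $\bar X$ is an adapted solution on $\RR$. The
construction commutes with rational shifts of the noise. So the continuous process
$\bar X$ is stationary, and it is ergodic under the unit shift. By Lemma \ref{L1},
its marginal density $f(\vartheta,\cdot)$ is bounded and H\"older continuous,
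uniformly in $\vartheta$.

{\it Time averages.} Let $X$ be any adapted solution on $[0,\infty)$, and put
$Y_t=X_t+(\bar X_0-X_0)(1-t)_+$. Then $Y$ starts from $\bar X_0$ and solves the
equation driven by $B+\int_0^\cdot\psi_s\dd s$, where
$$
\psi_t=\big(b(X_t)-b(Y_t)-\bar X_0+X_0\big)\1_{[0,1]}(t).
$$
We claim that $|\psi|_\RR<\infty$ a.s. This is clear for $H<1/2$. For $H>1/2$ we
use \eqref{gag}. Fix $H'\in(2H-1,H)$. The Lipschitz part of $b$ and the cut-off at
$0$ and $1$ contribute finite amounts. Consider the event where the $H'$-H\"older
constant of $Y$ on $[0,1]$ is at most $j$. There the jump part of $b(Y)$
contributes at most
$$
C\int_0^1\!\!\int_0^1\1_{\{|Y_s-\vartheta|\le jr^{H'}\}}\,r^{-2H}\dd r\dd s .
$$
Since $Y-X$ is $\F_0$-measurable, Lemma \ref{L1} bounds the mean of this integral
by $Cj\iint s^{-H}r^{H'-2H}\dd r\dd s<\infty$. The term $b(X)$ is treated in the
same way, and the claim follows.

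The new noise is the Mandelbrot--Van Ness transform of
$W'=W+\int_0^\cdot w_s\dd s$, where $w=c_H^{-1/2}D_{0+}^{H-1/2}\psi$. The process
$w$ is adapted, vanishes for negative times, and satisfies
$\int w_s^2\dd s=|\psi|^2_\RR<\infty$. Apply Girsanov's theorem with $w$ stopped
when $\int_0^tw_s^2\dd s$ reaches $j$, and let $j\to\infty$. It shows that the law
of $W'$ is absolutely continuous with respect to that of $W$. Also
$\bar X_0(W')=\bar X_0(W)$. By (i), $Y=\bar X(W')$ on $[0,\infty)$, and the ergodic
theorem holds for this path. As $Y_t=X_t$ for $t\ge1$, it holds for $X$.

{\it Dependence on $\vartheta$.} The jump $g$ has constant sign on
$[\alpha,\beta]$. So $b$ and $b_j$ are monotone in $\vartheta$, and hence so are
$X$ and $\bar X$. Let $\vartheta_j\to\vartheta$ monotonically. By the closure
property, the processes $\bar X$ converge to a stationary solution for the value
$\vartheta$. By the previous step its marginal density is $f(\vartheta,\cdot)$.
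Thus the invariant law is weakly continuous in $\vartheta$. With the uniform
H\"older bound this gives the joint continuity of $f$, and (ii) is proved.

Now let $\vartheta_T\to\vartheta$. The solution for $\vartheta_T$ eventually lies
between those for $\vartheta\pm\varepsilon$. So its empirical distribution on
$[0,T]$ converges to the law $f(\vartheta,\cdot)$. Apply \eqref{occ} with
$A=(\vartheta,\vartheta+\varepsilon]$, use the H\"older continuity of $f_s$, and
let $\varepsilon\to0$. We obtain \eqref{lln}.
\end{proof}

From now on $X$ is the solution of \eqref{sde}, and
$f_s^*=\min_{\alpha\le x\le\beta}f_s(x)$.

\begin{lemma}\label{L3}
There is $c_0>0$ such that, for all $N$,
$$
\Pb\Big\{\int_{T/4}^{T/2}f_s^*\dd s<c_0T\Big\}\le C_NT^{-N}.
$$
In particular, $f(\vartheta,\vartheta)\ge c_0$ on $\Theta$.
\end{lemma}

\begin{proof}
{\it Step 1.} We show that for each $D$ there is $c>0$ with
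\begin{equation}\label{har}
f_s^*\ge c\Big(\Pb\{|X_s|\le D\,|\,\F_{s-1}\}-\frac14\Big),\qquad s\ge1 .
\end{equation}
Let $\Delta\le1$ be small, and put $s_0=s-\Delta$, $s_1=s-\Delta/2$,
$y_i=y_{s_i,s}$. By \eqref{e}, on $\{|X_s|\le D,\ R^*_{s_0,s}\le1\}$ we have
$|y_0|\le D'$, with $D'$ independent of $\Delta$.

Condition on $\F_{s_0}$, suppose that $|y_0|\le D'$, and fix
$x\in[\alpha,\beta]$. The Gaussian variable $U=R_{s_0,s}-R_{s_1,s}$ has standard
deviation $c\Delta^H$, and $y_1=y_0+U+e_{s_0,s}-e_{s_1,s}$. For $t\in[s_0,s]$
write $R_{s_0,t}=R'_t+k(t)U$, where $(R',R_{s_1,\cdot})$ is independent of $U$. By
the Cauchy--Schwarz inequality, $|k|\le C$. Consider the independent events
$$
\{\sup|R'|\le1,\ R^*_{s_1,s}\le1\}\qquad\text{and}\qquad\{|y_0+U-x|\le\Delta^H/2\}.
$$
For small $\Delta$ the first has probability at least $1/2$. The second has
probability at least $c(\Delta,D')>0$. On their intersection \eqref{e} gives
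$$
|e_{s_0,s}-e_{s_1,s}|\le C\Delta(1+D')\le\Delta^H/2,
$$
provided that $\Delta$ is small in terms of $D'$. So $|y_1-x|\le\Delta^H$ there.
Then \eqref{appr} with $j=0$ gives
$f_{s_1,s}(x)\ge c\Delta^{-H}-C\Delta^{1-2H}\ge1$ for small $\Delta$.

Fix such a $\Delta$, with also $\Pb\{R^*_{s_0,s}>1\}\le1/4$. We have shown that
$f_{s_0,s}(x)\ge c$ on $\{|y_0|\le D'\}$. Conditioning on $\F_{s-1}$ gives
\eqref{har}.

{\it Step 2.} Put $\ell=\lceil\sqrt T\rceil$, $\ell'=\ell^{(1-H)/2}$ and
$$
M'_t=\sup_{t-\ell'\le v\le t}\big(|R_{t-\ell,t}-R_{t-\ell,v}|-c_1(t-v)\big).
$$
This variable is independent of $\F_{t-\ell}$. Restricting the supremum in
\eqref{M} to $v\ge t-\ell'$ costs at most $C_p/\ell'$ in $L^p$, by Gaussian tail
bounds on dyadic intervals. Removing $m_{t-\ell,\cdot}$ costs at most
$C_p\ell'\ell^{H-1}$, by \eqref{m}. Hence
$$
\|\Ex(M_t|\F_{t-\ell})-\Ex M_0\|_p\le2\|M_t-M_t'\|_p\le C_p/\ell',
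$$
and \eqref{mart} yields
$$
\Big\|\frac1T\int_{T/4}^{T/2}(M_t-\Ex M_0)\dd t\Big\|_p\le C_pT^{-(1-H)/4}
\qquad\text{for all }p .
$$
Put $D=4(x_1+\Ex M_0+1)$. By \eqref{M}, outside an event of probability
$C_NT^{-N}$ the set $\{s\in[T/4,T/2]:|X_s|\le D\}$ has measure at least $3T/16$.
By \eqref{mart} with $\ell=1$, outside another such event
$\int_{T/4}^{T/2}\Pb\{|X_s|\le D|\F_{s-1}\}\dd s\ge T/8$. Now \eqref{har} gives the
inequality of the lemma. The last assertion follows from \eqref{lln}.
\end{proof}

\subsection{Short visits to a layer}

Let $A\subset[\alpha,\beta]$ be an interval of length $h$. Define
$$
\chi(s,r)=\begin{cases}\1_A(X_s)\,\1_A(X_{s+r}),&H<1/2,\\[2pt]
\frac12\,|\1_A(X_s)-\1_A(X_{s+r})|,&H>1/2,\end{cases}
$$
$$
\xi_s=\int_0^1\chi(s,r)\,r^{-2H}\dd r,\qquad\Lambda(t_1,t_2)=\int_{t_1}^{t_2}\xi_s\dd s .
$$
Put $e_H=a_H/(2k_H)$ if $H\ge H_*$, and $e_H=0$ if $H<H_*$.

\begin{lemma}\label{L4}
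There is $\eta>0$, depending only on $H$, such that for all $p$, all $t\ge0$, all
$x$ in the closure of $A$ and $1\le t_1\le t_2\le T$,
\begin{gather}
\|\Lambda(t,t+1)\|_p\le C_ph^{\kappa+\eta},\label{crude}\\
\Big\|\Lambda(t_1,t_2)-e_Hh^{2\kappa}\int_{t_1}^{t_2}f_s(x)\dd s\Big\|_p
\le C_ph^\eta\big(\sqrt T\,h^\kappa+Th^{2\kappa}\big).\label{sharp}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1: proof of \eqref{crude}.} For $H<1/2$ we have
$\Lambda(t,t+1)\le CN_A(t,t+1)$, and \eqref{kac} suffices because $\kappa<1$.

Let $H>1/2$ and $2H-1<H'<H$. If $\chi(s,r)\ne0$ with $s\in[t,t+1]$, then $X_s$ is
within $K_tr^{H'}$ of an endpoint of $A$. Split according to the integer part of
$K_t$, and use H\"older's inequality and \eqref{kac}. This bounds
$\|\int_t^{t+1}\chi(s,r)\dd s\|_p$ by $C_pr^{H'}$. The same norm is at most $C_ph$.
Hence
$$
\|\Lambda(t,t+1)\|_p\le C_p\int_0^1\min(h,r^{H'})\,r^{-2H}\dd r\le C_ph^{1-(2H-1)/H'}.
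$$
The exponent tends to $2\kappa$ as $H'\to H$, which gives \eqref{crude}.

By \eqref{mart} it remains to prove that, for $s\ge1$,
\begin{equation}\label{cond}
\big\|\Ex(\xi_s|\F_{s-1})-e_Hh^{2\kappa}f_s(x)\big\|_p\le C_ph^{2\kappa+\eta}.
\end{equation}

{\it Step 2: the case $H<H_*$.} Lemma \ref{L1} gives
\begin{equation}\label{two}
\Ex(\chi(s,r)|\F_{s-1})\le Ch\min(1,hr^{-H})\qquad\text{for }H<1/2 .
\end{equation}
For $H<H_*$ we have $2\kappa=1/(1-H)<\min(2,(1-H)/H)$. Choose $d$ strictly between
these two numbers. The right side of \eqref{two} is at most $Ch^dr^{-H(d-1)}$, and
$H(d-1)+2H<1$. So $\Ex(\xi_s|\F_{s-1})\le Ch^d$, which is \eqref{cond}.

{\it Step 3: the law of $(X_s,X_{s+r})$.} From now on $H\ge H_*>1/3$. Put
$\varepsilon=(1-H)\min(H,1-H)/4$. For small $r$ choose $\delta=2^{-j}$ within a
factor two of $r^{(1+H)/2}$, so that $r\ll\delta\ll r^H$. With $v=s-\delta$ put
$$
U=y_{v,s}+R_{v,s},\qquad U'=r^{-H}(R_{v,s+r}-R_{v,s}).
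$$
Then $X_s-U=e_{v,s}$ and
$$
X_{s+r}-X_s-r^HU'=\int_s^{s+r}b(X_t)\dd t+m_{v,s+r}-m_{v,s}.
$$
By \eqref{e}, \eqref{M} and \eqref{m}, the $L^p$ norms of these two errors are at
most $C_p(\delta+r\delta^{H-1})\le C_pr^{H+2\varepsilon}$. Therefore, for all $N$,
\begin{equation}\label{exc}
\Pb\big\{|X_s-U|+|X_{s+r}-U-r^HU'|>r^{H+\varepsilon}\big\}\le C_Nr^N .
\end{equation}

The pair $(R_{v,s},U')$ is Gaussian and independent of $\F_v$. Subtract the
contribution of $m_{v,\cdot}$ from the covariances of the fBm and use \eqref{m}.
We get
\begin{align*}
\Ex U'^2&=1+O\big((r/\delta)^{2-2H}\big),\\
\Ex\big(R_{v,s}\,r^HU'\big)&=\tfrac12\big((\delta+r)^{2H}-\delta^{2H}-r^{2H}\big)+O(r\delta^{2H-1}).
\end{align*}
So the correlation of the pair is
$O((r/\delta)^{H}+(r/\delta)^{1-H})=O(r^\varepsilon)$. For small $r$ its density at
$(w,z)$ thus differs from $n_\delta(w)n(z)$ by at most
$Cr^\varepsilon(n_\delta*n_\delta)(w)e^{-z^2/4}$. Average over $y_{v,s}$ and apply
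\eqref{appr}. The density $F$ of $(U,U')$ given $\F_{s-1}$ satisfies
\begin{equation}\label{joint}
|F(w,z)-f_s(w)n(z)|\le Cr^\varepsilon e^{-z^2/4}.
\end{equation}

Replace $(X_s,X_{s+r})$ by $(U,U+r^HU')$ in $\chi$. This changes $\chi$ only on the
event in \eqref{exc}, or when $U$ or $U+r^HU'$ is within $r^{H+\varepsilon}$ of an
endpoint of $A$. By \eqref{joint}, the latter has conditional probability at most
$Cr^{H+\varepsilon}$. For fixed $z$, the integral over $w$ of the modified $\chi$
equals $(h-r^H|z|)_+$ if $H<1/2$, and $\min(h,r^H|z|)$ if $H>1/2$. Its integrand
vanishes unless $|w-x|\le h$ in the first case, and unless $|w-x|\le h+r^H|z|$ in
the second. Put
$$
\omega(r)=\begin{cases}\Ex(h-r^H|\zeta|)_+,&H<1/2,\\ \Ex\min(h,r^H|\zeta|),&H>1/2,\end{cases}
\qquad
\bar\omega(r)=\begin{cases}h,&H<1/2,\\ r^H,&H>1/2 .\end{cases}
$$
From \eqref{exc}, \eqref{joint} and the H\"older continuity of $f_s$ we obtain
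\begin{equation}\label{pt}
\big\|\Ex(\chi(s,r)|\F_{s-1})-f_s(x)\omega(r)\big\|_p
\le C_p\big(r^{H+\varepsilon}+(r^\varepsilon+h^{1-H})\,\bar\omega(r)\big).
\end{equation}
After enlarging $C_p$, this holds for all $r\le1$.

{\it Step 4: integration over $r$.} For $h\ge1$, \eqref{cond} follows directly from
\eqref{pt}. Let $h<1$, $\mu=h^{-\varepsilon/4}$ and $r_1=\mu h^{1/H}$. Recall that
$2\kappa=1/H-1$. The integral of the right side of \eqref{pt} against
$r^{-2H}\dd r$ over $(0,r_1)$ is at most
$C_ph^{2\kappa}\mu^2h^\varepsilon=C_ph^{2\kappa+\varepsilon/2}$.

For $r>r_1$, both $\omega(r)$ and $\Ex(\chi(s,r)|\F_{s-1})$ are at most
$Ch^2r^{-H}$ if $H<1/2$, by \eqref{two}, and at most $Ch$ if $H>1/2$. These bounds
integrate over $(r_1,\infty)$ to $Ch^{2\kappa}\mu^{1-3H}$ and
$Ch^{2\kappa}\mu^{1-2H}$ respectively. In each case the exponent of $\mu$ is
negative. Finally, splitting the integral at $r=(h/|\zeta|)^{1/H}$ gives in both
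cases
$$
\int_0^\infty\omega(r)\,r^{-2H}\dd r
=\frac{H\,\Ex|\zeta|^{2-1/H}}{(1-H)|1-2H|}\,h^{2\kappa}=e_Hh^{2\kappa}.
$$
This proves \eqref{cond}.
\end{proof}

\subsection{The information of a layer}

Put $\psi_t=g(X_t)\1_A(X_t)$ and $J_T(A)=|\psi|_T^2$. Write the length of $A$ as
$h=w\varphi_T$, so that $Th^{2\kappa}=w^{2\kappa}$.

\begin{lemma}\label{L5}
{\rm(i)} $\|J_T(A)\|_p\le C_p(w^\kappa+w^2)$.

{\rm(ii)} Let $\vartheta_T\to\vartheta\in\Theta$, and let $A$ have the endpoints
$\vartheta_T+\varphi_Tu$ and $\vartheta_T+\varphi_Tv$. Then, in
$\Pb_{\vartheta_T}$-probability,
$$
J_T(A)\longrightarrow\gamma(\vartheta)^2|u-v|^{2\kappa}+\II(\vartheta)(u-v)^2 .
$$

{\rm(iii)} There are $c,d>0$ such that $\Pb\{J_T(A)<cw^d\}\le C_NT^{-N}$ for all
$w\ge1$ and all $N$.
\end{lemma}

\begin{proof}
Let $g_-$ and $g_+$ be the infimum and the supremum of $|g|$ on $A$. Lemma
\ref{L4} gives $\|\Lambda(0,T)\|_p\le C_p(w^\kappa+w^{2\kappa})$. In the setting of
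(ii) we have $w=|u-v|$ and $g_\pm\to|g(\vartheta)|$. There, by Lemma \ref{L4} and
\eqref{lln},
\begin{equation}\label{Lam}
2k_H\,g(\vartheta)^2\Lambda(z_1T,z_2T)\longrightarrow(z_2-z_1)\,\gamma(\vartheta)^2w^{2\kappa},
\qquad0\le z_1<z_2\le1 .
\end{equation}

{\it Proof of {\rm(i)} and {\rm(ii)} for $H>1/2$.} Restricting the integral
\eqref{gag} to $[0,T]^2$ gives a lower bound for $J_T(A)$. Extending $\psi$ by zero
gives an upper bound. Also
$$
2g_-^2\chi(s,r)\le(\psi_{s+r}-\psi_s)^2\le2g_+^2\chi(s,r)+C\1_A(X_s)(X_{s+r}-X_s)^2 .
$$
Hence
\begin{equation}\label{sand}
2k_Hg_-^2\Lambda(0,T-1)\le J_T(A)\le2k_Hg_+^2\Lambda(0,T)+\Delta_T ,
\end{equation}
where $\Delta_T$ collects three terms. The lags $r>1$ contribute at most
$CN_A(0,T)$. The term with $(X_{s+r}-X_s)^2$ contributes at most
$C\sum_{j\le T}K_j^2N_A(j,j+1)$, if $H'$ is close to $H$. The extension by zero
contributes
\begin{multline*}
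C\int_0^T\1_A(X_t)\big(t^{1-2H}+(T-t)^{1-2H}\big)\dd t\\
\le C\big(N_A(0,T)+N_A(0,1)^{2-2H}+N_A(T-1,T)^{2-2H}\big).
\end{multline*}
By \eqref{kac}, $\|\Delta_T\|_p\le C_pTh^{2-2H}$. Since $2-2H>2\kappa$, both
statements follow from \eqref{Lam} and \eqref{sand}.

{\it Proof of {\rm(i)} and {\rm(ii)} for $H<1/2$.} By \eqref{Q} and Fubini's
theorem,
$$
J_T(A)=T^{-2H}\int_0^T\!\!\int_0^TG\Big(\frac sT,\frac tT\Big)\psi_s\psi_t\dd s\dd t,
$$
$$
G(x,y)=\frac1{c_H\Gamma(\frac12-H)^2}\int_{x\vee y}^1\Big(\frac{xy}{z^2}\Big)^{\frac12-H}
\big((z-x)(z-y)\big)^{-\frac12-H}\dd z .
$$
The kernel $G$ is continuous off the diagonal. Substitute $z=x\vee y+|x-y|t$ and
use
$$
\int_0^\infty(t(1+t))^{-\frac12-H}\dd t=\frac{\Gamma(\frac12-H)\Gamma(2H)}{\Gamma(\frac12+H)}
=k_Hc_H\Gamma(\tfrac12-H)^2 .
$$
We find that $0\le G(x,y)\le k_H|x-y|^{-2H}$. We also find that
$G(x,y)|x-y|^{2H}\to k_H$ as $y\to x$, uniformly on compacts of $(0,1)$. Moreover,
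\eqref{Q} with $\psi\equiv1$ gives $\iint_{[0,1]^2}G=1/\lambda_H$.

Split $J_T(A)=J'+J''$ according to $|t-s|\le1$ or $|t-s|>1$. As
$\psi_s\psi_t\ge0$, for each $\varepsilon\in(0,1/2)$ and large $T$ we have
\begin{equation}\label{sand2}
(1-\varepsilon)\,2k_Hg_-^2\Lambda(\varepsilon T,T-\varepsilon T)\le J'\le2k_Hg_+^2\Lambda(0,T).
\end{equation}
So $J'$ obeys the bound (i), and in the setting of (ii)
$J'\to\gamma(\vartheta)^2w^{2\kappa}$.

Introduce the measure $\nu_T({\rm d}x)=h^{-1}\1_A(X_{Tx})\dd x$ on $[0,1]$. Then
$J''$ lies between $g_-^2$ and $g_+^2$ times
$$
w^2\,T^{2-2H-2q}\iint_{|x-y|>1/T}G\dd\nu_T\dd\nu_T .
$$
The exponent $2-2H-2q$ is zero for $H\le H_*$ and negative for $H>H_*$. Cut
$[0,T]$ into unit intervals and use \eqref{kac}. For $1/T\le\varepsilon\le1$ we
obtain
\begin{equation}\label{mid}
\Big\|\iint_{1/T<|x-y|\le\varepsilon}G\dd\nu_T\dd\nu_T\Big\|_p
\le C_pT^{2H-1}\sum_{0\le j\le\varepsilon T+1}(1+j)^{-2H}\le C_p\varepsilon^{1-2H}.
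\end{equation}
With $\varepsilon=1$ this completes (i).

In the setting of (ii), \eqref{occ}, \eqref{lln} and the H\"older continuity of
$f_s$ give $\nu_T[0,z]\to zf(\vartheta,\vartheta)$ for each $z$. Thus $\nu_T$
converges weakly, in probability, to $f(\vartheta,\vartheta)\dd x$. The function
$G\1_{\{|x-y|>\varepsilon\}}$ is bounded and almost everywhere continuous.
Together with \eqref{mid}, this shows that the double integral tends to
$f(\vartheta,\vartheta)^2/\lambda_H$. Hence $J''\to\II(\vartheta)w^2$, and (ii)
follows.

{\it Proof of {\rm(iii)}.} Each statement below holds outside an event of
probability $C_NT^{-N}$. By Lemma \ref{L3} and \eqref{occ},
$N_A(0,T)\ge c_0hT/2$. Since $g$ has constant sign, \eqref{dual} gives
$$
J_T(A)\ge c\,h^2T^{2-2H}.
$$
For $H\le H_*$ the right side is $cw^2$.

Let $H>H_*$. If $h\ge T^{-(1-H)/2}$, the right side is at least $cT^{1-H}$. This is
at least $c'w^{(1-H)/q}$, because $w\le(\beta-\alpha)T^q$. If $h<T^{-(1-H)/2}$, we
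use $J_T(A)\ge c\Lambda(T/4,T/2)$, which follows from \eqref{sand} or
\eqref{sand2}. By Lemma \ref{L3}, the main term in \eqref{sharp} is at least
$e_Hc_0w^{2\kappa}$. The error has $L^p$ norm at most
$C_pT^{-\eta(1-H)/2}w^{2\kappa}$ for every $p$. So $J_T(A)\ge cw^{2\kappa}$ in this
case. We may take $d=\min(2\kappa,(1-H)/q)$.
\end{proof}

\subsection{Proofs of Proposition \ref{P2} and Theorem \ref{T1}}

{\it The likelihood.} The process $\psi$ in \eqref{LR} equals $\pm g(X)\1_A(X)$,
where $A$ is the interval between $\vartheta$ and $\theta$. By Lemma \ref{L5}(i),
$|\psi|_T$ is a.s.\ finite under both $\Pb_\vartheta$ and $\Pb_\theta$. Let
${\cal E}$ be the exponential of the right side of \eqref{LR}. Stop $Q\psi$ at the
first time $\tau_j$ when $|\psi|_t^2$ reaches $j$, and apply Girsanov's theorem to
$V$. Under the new measure, $X$ solves \eqref{sde} up to $\tau_j$ with the
parameter $\theta$ and a new fBm. By Lemma \ref{L2}(i) it coincides up to $\tau_j$
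with the strong solution of that equation. Hence, for any Borel set $D$ of paths,
$$
\Pb_\theta\big(D\cap\{|\psi|_T^2<j\}\big)=\Ex_\vartheta\big({\cal E};\,D\cap\{|\psi|_T^2<j\}\big).
$$
Letting $j\to\infty$ gives \eqref{LR}. A continuous version of $L$ exists by
condition {\bf B}, verified below, and Kolmogorov's criterion. The remaining
assertions of Proposition \ref{P2} are contained in Lemmas \ref{L2} and \ref{L3}.

\medskip
{\it Condition {\bf A}.} Let
$\psi^u_t=S(\vartheta_T+\varphi_Tu,X_t)-S(\vartheta_T,X_t)$ and
$\Sigma(u)=\gamma(\vartheta)^2|u|^{2\kappa}+\II(\vartheta)u^2$. Lemma \ref{L5}(ii)
says that $|\psi^u-\psi^v|_T^2\to\Sigma(u-v)$. By polarization,
$$
\int_0^T(Q\psi^u)_t(Q\psi^v)_t\dd t\longrightarrow\frac{\Sigma(u)+\Sigma(v)-\Sigma(u-v)}2
$$
in probability. The limit is the covariance of
$\gamma W^\kappa(u)+\sqrt{\II}\,\zeta u$. The central limit theorem for stochastic
integrals \cite[Section 1.2]{K04} and \eqref{LR} give {\bf A}.

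\medskip
{\it Condition {\bf B}.} Put $\theta_u=\vartheta+\varphi_Tu$. For $x,y>0$ we have
$|x^{1/m}-y^{1/m}|^m\le(x+y)|\ln(x/y)|^m$. So the left side of {\bf B} is at most
$$
\Ex_{\theta_u}\Big|\ln\frac{{\rm d}\Pb_{\theta_v}}{{\rm d}\Pb_{\theta_u}}\Big|^m
+\Ex_{\theta_v}\Big|\ln\frac{{\rm d}\Pb_{\theta_u}}{{\rm d}\Pb_{\theta_v}}\Big|^m .
$$
By \eqref{LR} and the Burkholder--Davis--Gundy inequality, each term is at most
$C_m(\|J_T(A)\|_m^{m/2}+\|J_T(A)\|_m^m)$. Here $A$ lies between $\theta_u$ and
$\theta_v$, and the norms are taken under the corresponding law. For $|u-v|\le1$,
Lemma \ref{L5}(i) gives {\bf B}. For $|u-v|>1$ the left side of {\bf B} is at most
$2$.

\medskip
{\it Condition {\bf C}.} Write $\ln Z_T(u)=\Xi-J/2$, where $\Xi$ is the stochastic
integral in \eqref{LR} and $J=J_T(A)$. We have $\Ex e^{\Xi/2-J/8}\le1$ and
$\Ex Z_T(u)=1$. Splitting according to the size of $J$, we get
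$$
\Ex_\vartheta Z_T^{1/2}(u)\le e^{-c|u|^d/8}+\Pb_\vartheta\{J<c|u|^d\}^{1/2}.
$$
Now use Lemma \ref{L5}(iii) and $|u|\le(\beta-\alpha)T^q$. This gives {\bf C} for
$|u|\ge1$, and for $|u|<1$ it is trivial. The limit laws and the convergence of
moments are proved.

\medskip
{\it The lower bound.} Apply what has been proved to the parameter set
$(\vartheta_0-\delta,\vartheta_0+\delta)$ with the uniform prior. The maximal risk
of $\bar\vartheta_T$ on this set is at least the Bayes risk. By Fatou's lemma, the
lower limit of the normalized Bayes risk is at least
$\frac1{2\delta}\int_{\vartheta_0-\delta}^{\vartheta_0+\delta}\Ex\tilde u_\vartheta^2\dd\vartheta$.
The integrand is continuous, so we obtain the first inequality in \eqref{lb}.

Next, add to the Gaussian process in \eqref{Z} its covariance with its own value
at a point $v$. This gives an equivalent law and turns $\tilde u_\vartheta$ into a
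copy of $\tilde u_\vartheta+v$. So $\tilde u_\vartheta$ is not a.s.\ zero. The BE
attains the bound because its risk converges uniformly on compacts to a continuous
limit. For $H<H_*$ the same is true of the MLE. \hfill$\square$

\section{Likelihood Ratio and Goodness of Fit Tests}

The limits in Theorem \ref{T1} contain $f(\vartheta,\vartheta)$, for which we have
no formula. Two natural statistics have limits that are free of it. The first is
$$
\mathbb L_T(\vartheta)=\ln\frac{L(\hat\vartheta_T,X^T)}{L(\vartheta,X^T)} .
$$
It serves to test a value of the threshold or to construct a confidence set. The
second serves to test the composite hypothesis that $X^T$ satisfies \eqref{sde} for
some $\vartheta\in\Theta$. It is the fractional analogue of the
Kolmogorov--Smirnov type statistic of \cite{K12}:
$$
\mathbb D_T=\frac1{\sigma T^H}\sup_{0\le t\le T}\Big|X_t-x_0-\int_0^tS(\hat\vartheta_T,X_s)\dd s\Big| .
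$$

\begin{proposition}\label{P3}
Let ${\cal S}$ hold and let $\vartheta\in\Theta$ be the true value. If $H<H_*$,
then $2\,\mathbb L_T(\vartheta)\Longrightarrow\zeta^2$. If $H>H_*$, $H\neq1/2$,
then
$$
\mathbb L_T(\vartheta)\Longrightarrow\sup_{u\in\RR}\Big(W^\kappa(u)-\frac{|u|^{2\kappa}}2\Big),
\qquad\mathbb D_T\Longrightarrow\sup_{0\le t\le1}|B_t| .
$$
\end{proposition}

\begin{proof}
Conditions {\bf A}, {\bf B} and {\bf C} imply that $Z_T$ converges to
$Z_\vartheta$ in the space of continuous functions vanishing at infinity
\cite[Section 1.10]{IH}. So $\mathbb L_T(\vartheta)\Longrightarrow\sup\ln Z_\vartheta$,
and a change of scale in $u$ removes $\gamma$ or $\II$.

On the event $\{|\hat\vartheta_T-\vartheta|\le K\varphi_T\}$, the process inside
the modulus in $\mathbb D_T$ differs from $\sigma B_t$ by at most $CN_A(0,T)$,
where $A=[\vartheta-K\varphi_T,\vartheta+K\varphi_T]$. By \eqref{kac}, the mean of
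this bound is $O(KT^{1-q})$. This is $o(T^H)$, because $q>1-H$ for $H>H_*$. By
Theorem \ref{T1}, the probability of the event is close to one for large $K$. It
remains to use the self-similarity of $B$.
\end{proof}

The critical values of these tests therefore depend only on $H$ and on the level.

\end{document}
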